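\documentclass[onecolumn,notitlepage]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{proof}[1][Proof]{\begin{trivlist}
\item[\hskip \labelsep {\bfseries #1}]}{\hfill$\blacksquare$\end{trivlist}}

\begin{document}

\title{Marginally trapped tubes near trapped surfaces, and their existence in spacetimes with local rotational symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S$ be a closed trapped surface in an arbitrary four-dimensional spacetime. It is shown that every neighbourhood of $S$ contains timelike marginally trapped tubes, with embedded leaves of arbitrarily high genus and strictly negative ingoing expansion. No symmetry, field equation or energy condition is used. For locally rotationally symmetric spacetimes with rotation or spatial twist, it is then proved that an open set contains a marginally trapped tube if and only if it contains a trapped surface, although no tube lies in a symmetry orbit. For orbits of Bianchi types IX and II the criterion is reduced to an explicit condition on the metric.
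\end{abstract}
\maketitle

\section{Introduction}

Marginally trapped tubes are hypersurfaces foliated by closed surfaces on which one null expansion vanishes and the other is negative. They underlie the quasi-local description of black holes \cite{AG,AK}, but the general existence theory gives only part of what their definition requires. A trapped inner barrier and an untrapped outer barrier enclose a surface with vanishing outgoing expansion \cite{AM,Eich}, and such a surface evolves into a tube if it is strictly stable \cite{AMS}. Neither theorem controls the sign of the second expansion. Tubes with that sign, and with non-spherical leaves, have been constructed in warped spacetimes by Flores, Haesen and Ortega \cite{FHO}. Mars \textit{et al.} \cite{MRSS} obtained high genus examples in de Sitter spacetime from surfaces of constant mean curvature. Inside black holes, self-intersecting and toroidal surfaces with one vanishing expansion have been found numerically \cite{BHM,Siev,SL}.

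For locally rotationally symmetric (LRS) spacetimes with non-zero rotation or spatial twist, Sherif \cite{Sherif} showed that there is no non-minimal marginally trapped tube of the form $\chi=X(t)$. He inferred that dynamical horizons and timelike membranes occur only in the LRS class II, where rotation and twist both vanish. Later work in the same formalism has concentrated on that class \cite{SD1,SD2}. The theorem of \cite{Sherif}, however, concerns only leaves orthogonal to the two preferred directions of the spacetime.

In this paper the restriction on the leaves is removed. We first prove that, in \emph{any} spacetime, every neighbourhood of a trapped surface contains timelike marginally trapped tubes (Theorem \ref{general}). We know of no earlier result of this kind, even for the Schwarzschild interior. We then obtain a necessary and sufficient condition for a rotating or twisting LRS spacetime to admit a marginally trapped tube of any shape (Theorem \ref{main}). This contains the theorem of \cite{Sherif}, and shows that the inference drawn from it fails for general leaves, already in vacuum.

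The construction joins two copies of the trapped surface by many small necks. This idea is taken from the doubling of constant mean curvature and minimal surfaces \cite{BP,KY}. The two copies solve a Dirichlet problem on a finely perforated domain, a setting familiar from homogenization \cite{CM}. The necks use the description of marginally trapped surfaces in Minkowski spacetime by null congruences, due to Anciaux and Godoy \cite{AnG}. The new step is to glue the congruences rather than the surfaces, which avoids the symmetry and balancing conditions of the usual doublings.

Section \ref{prelim} describes the spacetimes and fixes the definitions. Section \ref{results} contains the statements and proofs, and Section \ref{disc} discusses examples and what remains open.

\section{Preliminaries}\label{prelim}

All spacetimes $(M,g)$ are smooth, four-dimensional and time-oriented. In the $1+1+2$ decomposition \cite{Clark}, an LRS spacetime carries orthonormal fields $u^a$ (timelike) and $e^a$ (spacelike). The plane orthogonal to both is the \emph{sheet}, with area form $\varepsilon_{ab}$. The antisymmetric sheet parts of $\nabla_au_b$ and $\nabla_ae_b$ are $\Omega\varepsilon_{ab}$ and $\xi\varepsilon_{ab}$, where $\Omega$ is the rotation and $\xi$ the twist. Hence, for sheet vector fields $X,Y$, the part of the commutator normal to the sheet is
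\begin{equation}\label{bracket}
[X,Y]_\perp^a=2\varepsilon(X,Y)\left(\Omega u^a-\xi e^a\right).
\end{equation}
If $(\Omega,\xi)\neq(0,0)$, there is a four-dimensional Killing algebra with three-dimensional orbits \cite{SE,VdB}, and the metric is locally of the following form.

\begin{definition}
Let $(\mathcal B,\gamma)$ be a round sphere, the Euclidean plane or a hyperbolic plane. Let $\pi:P\to\mathcal B$ be a principal $\mathbb R$- or $U(1)$-bundle with generator $K$, and let $\vartheta$ be a connection form such that $d\vartheta$ is the pull-back of the area form. A \textbf{twisted LRS spacetime} is $M=I\times P$, with $I$ an open interval and
\begin{equation}\label{metric}
g=A\,\vartheta^2+2A_1\,\vartheta\,dw+A_2\,dw^2+R^2\,\pi^*\gamma ,
\end{equation}
where $A,A_1,A_2$ and $R>0$ are functions of $w\in I$ satisfying $AA_2<A_1^2$.
\end{definition}

The sheet is $\ker\vartheta\cap\ker dw$, and $[X,Y]_\perp=-d\vartheta(X,Y)K$. By \eqref{bracket}, $K$ is proportional to $\Omega u^a-\xi e^a$, so $A=g(K,K)$ has the sign of $\xi^2-\Omega^2$. This sign may vary over $I$.

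Since $\mathcal B$ is simply connected, its Killing fields lift to fields preserving $\vartheta$. Together with $K$ they span a four-dimensional Killing algebra $\mathfrak g$, whose \emph{orbits} are the hypersurfaces $w=\mathrm{const}$. The isotropy algebra of a point is one-dimensional. It rotates the sheet and fixes $K$. The simply connected choices of $P$ are $S^3$, the Heisenberg group $\mathrm{Nil}$ and $\widetilde{SL}(2,\mathbb R)$, of Bianchi types IX, II and VIII.

\subsection{Some definitions}

Unless stated otherwise, a surface $\Sigma$ is closed, connected, embedded and spacelike, with future null normal fields $k,l$ such that $g(k,l)=-1$. Its null expansions are $\Theta_k=-g(\vec H,k)$ and $\Theta_l=-g(\vec H,l)$, where $\vec H$ is the trace of the second fundamental form. For an embedding $X$ into Minkowski spacetime, $\vec H=\Delta_\Sigma X$.

\begin{definition}
A surface is \textbf{trapped} if $\Theta_k<0$ and $\Theta_l<0$. It is a \textbf{marginally outer trapped surface (MOTS)} if $\Theta_k=0$. It is a \textbf{marginally trapped surface (MTS)} if $\Theta_k=0$ and $\Theta_l<0$.
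\end{definition}

\begin{definition}
A \textbf{marginally trapped tube (MTT)} is an embedded hypersurface $(-\epsilon,\epsilon)\times\Sigma$ whose leaves $\{s\}\times\Sigma$ are MTS, with $k$ continuous in $s$. It is a \textbf{timelike membrane} if it is timelike, and a \textbf{dynamical horizon} if it is spacelike.
\end{definition}

Tubes of MOTS are defined in the same way. They include the minimal tubes of \cite{Sherif}, on which both expansions vanish. An MTT is never minimal.

\section{Results}\label{results}

Two standard facts are used throughout. First, the variation of $\Theta_k$ on a MOTS along a field $Y$ with normal part $\alpha k+\beta l$ is \cite[Lemma 3.1]{AMS}
\begin{equation}\label{var}
\delta_Y\Theta_k=-L\beta-W\alpha,\qquad W=|\sigma_k|^2+\mathrm{Ric}(k,k).
\end{equation}
Here $\sigma_k$ is the shear, and the stability operator $L$ is $-\Delta_\Sigma$ plus lower order terms. The formula is local, and its left side vanishes if $Y$ is Killing. Rescaling $k$ and $l$ conjugates $L$ by a positive function.

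Second, on a closed connected surface, any operator $\mathcal L=-\Delta+(\text{lower order})$ has a real principal eigenvalue $\lambda(\mathcal L)$. The corresponding eigenspaces of $\mathcal L$ and of its adjoint are spanned by positive functions $\phi_0$ and $\phi_0^*$ \cite[Lemma 4.1]{AMS}. This has three consequences.
\begin{itemize}
\item[(E1)] $|\lambda(\mathcal L+q)-\lambda(\mathcal L)|\le\sup|q|$ for every function $q$.
\item[(E2)] If $\phi>0$ and $\mathcal L\phi>0$, then $\lambda>0$. If $\phi>0$ and $\mathcal L\phi=0$, then $\lambda=0$.
\item[(E3)] Suppose that on a compact domain $\mathcal L\phi<0$, with $\phi<0$ on the boundary and $\phi>0$ somewhere. Then $\lambda<0$.
\end{itemize}
The first two follow by integrating against $\phi_0^*$. For (E3), let $\mu>0$ be the maximum of $\phi/\phi_0$. At an interior point where it is attained, $0\le\mathcal L(\phi-\mu\phi_0)<-\mu\lambda\phi_0$.

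\begin{lemma}\label{tube}
Let $\Sigma$ be an MTS with $\lambda(L)<0$. Suppose that some smooth $\phi>0$ satisfies $L\phi>0$ on $\{W\le0\}$. Then $\Sigma$ is a leaf of a timelike membrane.
\end{lemma}
\begin{proof}
The compact set $\{L\phi\le0\}$ lies in $\{W>0\}$, and is non-empty by (E2). Take $\zeta\ge0$ equal to $1$ on this set and supported in $\{W>0\}$. Adding a small positive constant to a large multiple of $\zeta$ gives $V_1>0$ with $(L+V_1W)\phi>0$, so $\lambda(L+V_1W)>0$. For a small constant $V_0>0$ we have $\lambda(L+V_0W)<0$. By (E1), some convex combination $V>0$ of $V_0$ and $V_1$ has $\lambda(L+VW)=0$. Let $\phi_0,\phi_0^*$ be the principal eigenfunctions for $L+VW$.

For small $(\psi,c)\in C^{2,1/2}(\Sigma)\times\mathbb R$, let $\mathcal F(\psi,c)\in C^{0,1/2}(\Sigma)$ be the expansion $\Theta_k$ of the surface $\exp\left(\psi(Vk+l)+c\zeta k\right)$. By \eqref{var},
\[
D\mathcal F(0,0)(\psi,c)=-(L+VW)\psi-cW\zeta .
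\]
Since $\int\phi_0^*W\zeta>0$, this map is onto and its kernel is spanned by $(\phi_0,0)$. The implicit function theorem gives a smooth curve of zeros of $\mathcal F$ tangent to $(\phi_0,0)$. The equation is elliptic in $\psi$, so the resulting MOTS are smooth and depend smoothly on the parameter. Their initial velocity $\phi_0(Vk+l)$ is normal and timelike. For small values of the parameter they therefore foliate an embedded timelike hypersurface, and $\Theta_l<0$ persists.
\end{proof}

\subsection{Two perforated copies of a trapped surface}

Let $S$ be a trapped surface in any spacetime, with null normals $k_0,l_0$. The map
\[
E(x,u,v)=\exp_x(u\,l_0+v\,k_0),\qquad x\in S,
\]
gives coordinates near $S$. The hypersurfaces $\{v=0\}$ and $\{u=0\}$ are null, with generators $\partial_u$ and $\partial_v$, and both have negative expansion near $S$.

For small $d>0$, choose a maximal set of points $p_1,\dots,p_N\in S$ at mutual distances at least $d$. Let $r$ be the distance to the nearest $p_j$. Then $r\le d$, and $N\to\infty$ as $d\to0$. For a constant $\Lambda\geq1$ put
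\[
\rho=\Lambda d^2,\qquad \mathcal D=\{x\in S:r(x)\ge\rho\}.
\]

\begin{lemma}\label{copies}
For every sufficiently large $\Lambda$ and all sufficiently small $d$, there is a smooth function $h$ on $\mathcal D$ which vanishes on $\partial\mathcal D$, is negative in the interior, satisfies $|h|\le d$, and has the following properties.
\begin{itemize}
\item[(i)] The graph $S_+=\{E(x,h(x),0)\}$, with $l=\partial_u$, has $\Theta_k=0$ and $\Theta_l<0$.
\item[(ii)] There is a function $\phi$, positive in the interior of $S_+$, with $L\phi=1$.
\item[(iii)] Every sequence $d\to0$, with any choice of points $p_j$, has a subsequence along which
\[
\rho^{-1}h\big(\exp^S_{p_j}(\rho y)\big)\longrightarrow-\tau\log|y|
\]
smoothly on compact subsets of $\{|y|>1\}\subset\mathbb R^2$, for some $\tau\in(0,1)$.
\end{itemize}
\end{lemma}
\begin{proof}
In this proof $D$ and $\Delta$ refer to $S$, and $d$ is small in terms of $\Lambda$. Constants $C$ depend on neither $d$ nor $\Lambda$.

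\textit{The equation.} A graph in $\{v=0\}$ is spacelike, with a metric $q_{AB}(x,h)$ independent of $Dh$. It has $\Theta_l<0$ if $h$ is small. The second derivatives of $h$ enter its second fundamental form only through $(D_AD_Bh)\,l$. Hence
\begin{equation}\label{graph}
\Theta_k=q^{AB}(x,h)D_AD_Bh+b(x,h,Dh)=\Delta h-c-\mathcal N(h).
\end{equation}
Here $b$ is smooth, and $c=-\Theta_{k_0}$ satisfies $0<c_1\le c\le c_2$ for constants $c_1,c_2$. The remainder $\mathcal N(h)$ is a sum of terms $hD^2h$, $h$ and $Dh$, with coefficients smooth in $(x,h,Dh)$.

\textit{Barriers.} Let $\Delta G=-1$ in $\mathcal D$, with $G=0$ on $\partial\mathcal D$. We claim that
\begin{equation}\label{G}
G\le4d^2\log\frac r\rho\quad\text{on }\mathcal D,\qquad
G\ge\frac{d^2}{16}\log\frac r\rho-\frac{r^2}8\quad\text{for }r\le\frac d2 .
\end{equation}
The distance $r_j$ to $p_j$ satisfies $\Delta\log r_j=O(1)$ and $\Delta r_j^2=4+O(r_j^2)$. The function $G_+(r)=4d^2\log(r/\rho)-(r^2-\rho^2)/2$ increases on $[\rho,2d]$. Suppose $G-G_+(r)$ had a positive maximum at $x$, and let $p_j$ be nearest to $x$. Then $G-G_+(r_j)$ would have an interior local maximum at $x$. This is impossible, since its Laplacian is $1+O(d^2)$.

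For the lower bound, take $G_-=(d^2/16)\log(r/\rho)-(r^2-\rho^2)/8$ on the disjoint annuli $\rho\le r<d/2$. Its radial derivative vanishes at $r=d/2$, so it extends by a constant to a $C^{1,1}$ function on $\mathcal D$ with $\Delta G_-\ge-1$. Thus $G\ge G_-$, and \eqref{G} follows.

\textit{The linear estimate.} Let $B_x$ be the part of $\mathcal D$ within distance $r(x)/4$ of $x$, and define scale-invariant H\"older norms by
\[
\|F\|_x=\sup_{B_x}|F|+r(x)^{1/2}[F]_{1/2,B_x},\qquad\|F\|=\sup_x\|F\|_x .
\]
Let $h_F$ solve $\Delta h_F=F$ with zero boundary values, so that $|h_F|\le G\sup|F|$. The ball of radius $r(x)/2$ about $x$ meets $\partial\mathcal D$ only if $r(x)\le2\rho$. After rescaling by $r(x)^{-1}$, the metric and the boundary in this ball are therefore uniformly smooth. The interior and boundary Schauder estimates \cite[Ch.~6]{GT}, with \eqref{G} and $r\le d$, give
\begin{equation}\label{schauder}
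\|h_F\|_x+r\|Dh_F\|_x+r^2\|D^2h_F\|_x\le Cd^2\Big(1+\log\frac r\rho\Big)\|F\|\le\frac{Cr}\Lambda\|F\|,
\end{equation}
where $r=r(x)$ and we used $1+\log s\le s$.

\textit{The fixed point.} Estimate \eqref{schauder} bounds $\|h_F\|$ and $\|Dh_F\|$ by $C\Lambda^{-1}\|F\|$. It also bounds $\|h_FD^2h_{F'}\|$ by $C\Lambda^{-2}\|F\|\|F'\|$. On the ball $\|F-c\|\le c_1/2$, the map $F\mapsto\mathcal N(h_F)$ and its derivative thus have norm at most $C/\Lambda$. Take $\Lambda>8c_2$ so large that $C/\Lambda\le\min(c_1/2,1/3)$. Then $F\mapsto c+\mathcal N(h_F)$ is a contraction of this ball. Its fixed point gives a solution $h=h_F$ of $\Theta_k=0$, smooth by elliptic regularity. Since $c_1/2\le F\le2c_2$,
\begin{equation}\label{hbound}
\tfrac12c_1G\le-h\le2c_2G .
\end{equation}
This proves (i), and gives the stated sign and size of $h$.

By \eqref{var} and \eqref{graph}, $-L\phi=\Delta\phi-\mathcal N'(h)\phi$. A Neumann series solves $F-\mathcal N'(h)h_F=-1$ with $\|F+1\|\le1/2$. Then $\phi=h_F$ satisfies $L\phi=1$ and $\Delta\phi<0$, which proves (ii).

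Finally, let $\tilde h$ be the rescaled function in (iii). It is locally bounded in $C^{2,1/2}$ by \eqref{schauder}. The rescaled equation \eqref{graph} converges smoothly to the flat Laplace equation, because $b$ acquires a factor $\rho$. Hence all derivatives of $\tilde h$ are locally bounded, and a subsequence converges smoothly to a harmonic function $\tilde h_\infty$. By \eqref{G} and \eqref{hbound},
\[
\frac{c_1}{32\Lambda}\log|y|\le-\tilde h_\infty\le\frac{8c_2}\Lambda\log|y| .
\]
These bounds exclude every non-constant angular Fourier mode. So $\tilde h_\infty=-\tau\log|y|$ with $0<\tau<1$.
\end{proof}

\subsection{A neck in Minkowski spacetime}

Write the Minkowski metric as $\eta=-dt^2+|d\mathbf x|^2=-2\,du\,dv+|dy|^2$, where $\mathbf x=(y,x_3)$, $\sqrt2\,u=t-x_3$ and $\sqrt2\,v=t+x_3$. To a function $f(n)$ on a domain in the unit sphere, associate the map $X[f]=(t,\mathbf x)$ given by
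\begin{equation}\label{rep}
t=-f-\tfrac12\Delta_{S^2}f,\qquad\mathbf x=(f+t)\,n+\nabla f .
\end{equation}
This is the representation of \cite{AnG}, written in terms of a support function. Let $\mathsf B$ be the trace-free Hessian of $f$, with eigenvalues $\pm\kappa$, and put $k=(1,n)$. Differentiation gives $dX=k\,dt+(0,\mathsf B\,dn)$. Where $\kappa\ne0$, the map is thus a spacelike immersion whose metric is $\kappa^2$ times the round one. The vector $k$ is normal, with trace-free second fundamental form $\mathsf B$. Taking the time component of $\Delta_\Sigma X=\vec H=\Theta_l\,k$, we obtain
\begin{equation}\label{flat}
\Theta_k=0,\qquad W=2\kappa^{-2},\qquad\Theta_l=\kappa^{-2}\Delta_{S^2}t .
\end{equation}
Suppose that $f$ depends only on $z=n_3\in(-1,1)$, and that $m=\frac12(1-z^2)^2f''$ is positive. Then $\kappa=m/(1-z^2)$, $t=-f+zf'-\kappa$ and $\mathbf x=-\kappa n+(0,0,f')$. It follows that
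\begin{equation}\label{rot}
|y|=\frac m{\sqrt{1-z^2}},\qquad t'=-\frac{m'}{1-z^2},\qquad x_3'=\frac{m-zm'}{1-z^2},\qquad\Theta_l=-\frac{m''}{\kappa^2}.
\end{equation}
The sign of $\Theta_l$ is therefore governed by the convexity of $m$.

\begin{lemma}\label{neck}
Let $0<\tau<1$ and $a=\tau/\sqrt2$. There are $z_0\in(0,1)$ and a smooth even function $f$ on $(-1,1)$, with $m>0$, such that $X[f]$ is a properly embedded annulus with the following properties.
\begin{itemize}
\item[(i)] $m=a(1+|z|)$ for $|z|\ge z_0$, and $m''>0$ for $|z|<z_0$. Also $m''$ is decreasing just to the left of $z_0$.
\item[(ii)] The end $z\ge z_0$ lies in $\{v=0,\ u=-\tau\log|y|\}$, and the end $z\le-z_0$ lies in $\{u=0,\ v=-\tau\log|y|\}$. On both ends $|y|>1$.
\item[(iii)] Some compact domain of the annulus carries a function as in (E3) for the operator $L$.
\end{itemize}
\end{lemma}
\begin{proof}
For $\omega\in\mathbb R$, let $\varrho$ be the probability density on $(-z_0,z_0)$ proportional to $\exp\left(\omega s^2-(z_0^2-s^2)^{-1}\right)$. Put
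\[
m(z)=a\Big(1+\int|z-s|\,\varrho(s)\,ds\Big),\qquad\mu(z)=m(z)-a(1+|z|).
\]
Then $m''=2a\varrho$, so (i) holds. The function $\mu$ is even and supported in $[-z_0,z_0]$. The even function $f$ is determined by $m$ up to a constant, and $v(z)=u(-z)$. By \eqref{rot},
\[
\sqrt2\,u'=-\frac{m+(1-z)m'}{1-z^2},
\]
which vanishes for $z\le-z_0$. Choose the constant so that $u=0$ there. Now integrate up to $z\ge z_0$, treating the term in $\mu'$ by parts and using that $\mu$ is even. Since $|y|^2=a^2(1+z)/(1-z)$ on this end, the result is
\[
\sqrt2\,u=-2a\log\frac{|y|}a-2J,\qquad J=\int\frac{\mu(s)\,ds}{(1-s^2)^2}.
\]
The ends thus have the required form exactly when $J=a\log(1/a)$, which is a positive number.

As $\omega\to-\infty$, $\varrho$ concentrates at $0$ and $J\to0$. As $\omega\to+\infty$, it concentrates at $\pm z_0$ and
\[
J\to a\int_{-z_0}^{z_0}\frac{z_0-|s|}{(1-s^2)^2}\,ds .
\]
This integral tends to infinity as $z_0\to1$. So for $z_0$ close to $1$, some $\omega$ gives the required value of $J$.

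Since $(m-zm')'=-zm''$, we have $m-zm'\ge a$. Hence $x_3$ is odd and strictly increasing, and the annulus is embedded. On the end $z\ge z_0$ we have $u=-\sqrt2\,x_3<0$, so $|y|>1$. This proves (ii).

For (iii), rescale the null normals so that $l=\partial_u$ on the first end and $l=\partial_v$ on the second. On the ends, \eqref{graph} is the flat Laplace equation, so $L=-\Delta_y$. The positive function $\beta=-\eta(\partial_t,k)$ is bounded, because the ends are graphs with bounded gradient. Applying \eqref{var} to the Killing field $\partial_t$ gives $L\beta=W\eta(\partial_t,l)<0$ everywhere. Let $\psi$ be smooth and equal to $\log|y|$ on both ends, so that $L\psi$ has compact support. For small $\epsilon>0$, the function $\phi=\beta-\epsilon\psi$ satisfies $L\phi<0$, is positive at $z=0$, and tends to $-\infty$ on both ends.
\end{proof}

\subsection{Tubes near a trapped surface}

\begin{theorem}\label{general}
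Let $S$ be a trapped surface in any spacetime, and let $U$ be a neighbourhood of $S$. For arbitrarily large $N$, the set $U$ contains a timelike membrane whose leaves have Euler characteristic $2\chi(S)-2N$.
\end{theorem}
\begin{proof}
Apply Lemma \ref{copies} to both null hypersurfaces through $S$, with the same $\Lambda$ and the same points $p_j$. This gives $S_+\subset\{v=0,u\le0\}$ and $S_-\subset\{u=0,v\le0\}$, which meet only along their $N$ boundary circles. Both have $\Theta_k=0$ and $\Theta_l<0$, where $l=\partial_u$ on $S_+$ and $l=\partial_v$ on $S_-$.

Consider the disjoint boxes $\{\mathrm{dist}(x,p_j),|u|,|v|<d/4\}$. Call $p_j$ \emph{good} if, within its box, collars of the boundaries of $S_+$ and $S_-$ can be replaced by one compact annulus in such a way that:
\begin{itemize}
\item[(1)] the resulting surface is smooth, spacelike and embedded in the box, with $\Theta_k=0$ and $\Theta_l<0$ for null normals extending those of $S_\pm$;
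\item[(2)] $W>0$ on the inserted annulus;
\item[(3)] some compact domain of the surface in the box carries a function as in (E3) for $L$.
\end{itemize}
We claim that all $p_j$ are good when $d$ is small. If not, there is a sequence $d\to0$ with points $p_j$ that are not good. Pass to a subsequence along which Lemma \ref{copies}(iii) holds for both $S_\pm$, with constants $\tau_\pm$. Put $\tau=\sqrt{\tau_+\tau_-}$, and use the rescaled and boosted coordinates
\[
(y,u,v)\longmapsto E\Big(\exp^S_{p_j}(\rho y),\ \rho\frac{\tau_+}{\tau}u,\ \rho\frac{\tau_-}{\tau}v\Big).
\]
In these coordinates $\tilde g=\rho^{-2}g$ converges to $\eta$ smoothly on compact sets. The surfaces $S_\pm$ converge, over compact subsets of $\{|y|>1\}$, to the two logarithmic graphs in Lemma \ref{neck}(ii). Let $f$, $m$ and $z_0$ be given by that lemma. Conditions (1)--(3) are unaffected by rescaling the metric by a constant or by rescaling the null normals.

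\textit{Step 1: the representation \eqref{rep} in the metric $\tilde g$.} Let $F$ be a function on a domain in $S^2$. For each $n$, take the future null $\tilde g$-geodesic through $(0,Fn+\nabla F)$ whose tangent covector restricts to $n\cdot d\mathbf x$ on $\{t=0\}$. The Jacobi fields of this family depend only on the $2$-jet $j^2F$ at $n$. Their inner product with the tangent is constant along each geodesic, and equals $n\cdot d(Fn+\nabla F)=0$. Where they are independent modulo the tangent, the family therefore sweeps out a null hypersurface. Its expansion is a smooth function of $j^2F$ and of the coordinate $t$.

For the metric $\eta$, this expansion is $\mathrm{tr}\left[(\nabla^2F+(F+t)\,\mathrm{Id})^{-1}\right]$. If $\kappa\ne0$, it has a simple zero at the value of $t$ in \eqref{rep}, with $t$-derivative $-2\kappa^{-2}$. Fix a compact set of jets with $\kappa\neq0$. By the implicit function theorem, for small $d$ the $\tilde g$-expansion has a unique zero near that value, depending smoothly on $j^2F$. Let $\tilde X[F](n)$ be the corresponding point of the geodesic.

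Then $\tilde X[F]$ is a spacelike section of the null hypersurface, so it has $\Theta_k=0$ exactly, with $k$ tangent to the geodesics. Normalize $dt(k)=1$. Since $\tilde X[F]$ is a function of $j^2F$, the other expansion is a function of the $4$-jet:
\[
\Theta_l=\tilde Q(j^4F).
\]
On compact sets of jets with $\kappa\ne0$, the functions $\tilde X$ and $\tilde Q$ converge smoothly to their Minkowski counterparts $X$ and $Q$.

\textit{Step 2: support functions for $S_\pm$.} Let $f_+(z)$ agree with $f$ for $z\ge z_0$ and satisfy $\frac12(1-z^2)^2f_+''=a(1+z)$ for all $z$. By \eqref{rot}, $X[f_+]$ is the whole graph $\{v=0,\ u=-\tau\log|y|\}$. Fix $\delta>0$ so small that the band $\mathcal Z=\{|z-z_0|\le2\delta\}$ lies in $\{0<z<1\}$, that $X[f_+]$ has $|y|>1$ on $\mathcal Z$, and that $m''$ decreases on $[z_0-\delta,z_0]$.

Follow the geodesics tangent to $k$ from $S_+$ to $\{t=0\}$. Record the point of arrival $\tilde{\mathbf x}$ and the Euclidean unit direction $n$ of the restricted tangent covector. These data converge smoothly to those of $X[f_+]$. So for small $d$, $n$ parametrizes an annulus of $S_+$ by $\mathcal Z$. The geodesics are normal to $S_+$, which gives $n\cdot d\tilde{\mathbf x}=0$. Consequently $\tilde f_+=n\cdot\tilde{\mathbf x}$ satisfies $\tilde{\mathbf x}=\tilde f_+n+\nabla\tilde f_+$, and $\tilde f_+\to f_+$ smoothly on $\mathcal Z$. Because $\Theta_k=0$ on $S_+$, the uniqueness in Step 1 shows that this annulus is $\tilde X[\tilde f_+]$. Define $f_-$ and $\tilde f_-$ near $z=-z_0$ in the same way.

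\textit{Step 3: gluing.} Let $\zeta(z)$ be a smooth function equal to $0$ for $z\le z_0-2\delta$ and to $1$ for $z\ge z_0-\delta$. On $|z|\le z_0+\delta$ put
\[
\tilde f=f+\zeta(z)(\tilde f_+-f_+)+\zeta(-z)(\tilde f_--f_-).
\]
For $|z|\ge z_0$ the annulus $\tilde X[\tilde f]$ coincides with parts of $S_\pm$. We use it to replace the collars which these parts cut off. The new surface is smooth and has $\Theta_k=0$. It converges smoothly on compact sets to the embedded annulus $X[f]$, and outside a fixed compact set it consists of disjoint parts of $S_+$ and $S_-$. Hence it is embedded for small $d$. The change takes place within coordinate distance $O(\rho)$ of $p_j$, and so inside the box. Conditions (2) and (3) follow from \eqref{flat}, Lemma \ref{neck}(iii) and the smooth convergence.

It remains to check that $\Theta_l<0$. For $|z|\le z_0-\delta$, $\Theta_l$ converges uniformly to $-m''/\kappa^2<0$. For $z_0-\delta\le z\le z_0$, write $\tilde f=\tilde f_++e$, where $e=f-f_+$. The function $e$ vanishes for $z\ge z_0$, and
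\[
\left(\tfrac12(1-z^2)^2e''\right)''=m'' .
\]
Since $m''$ is decreasing, integration from $z_0$ gives $|j^4e|\le Cm''$ pointwise on this interval, with $C$ independent of $d$. Therefore
\begin{align*}
\tilde Q(j^4\tilde f)-\tilde Q(j^4\tilde f_+)&=\int_0^1D\tilde Q\big(j^4\tilde f_++s\,j^4e\big)\,j^4e\;ds\\
&=Q(j^4f)-Q(j^4f_+)+o(1)\,|j^4e|\\
&=-\big(\kappa^{-2}+o(1)\big)\,m''\ \le\ 0,
\end{align*}
where $o(1)\to0$ uniformly as $d\to0$. The term $\tilde Q(j^4\tilde f_+)$ is the expansion $\Theta_l$ of $S_+$, which is negative. So $\Theta_l<0$ on this interval, and likewise near $-z_0$. Thus $p_j$ is good for small $d$. This contradiction proves the claim.

\textit{Step 4: the tube.} For small $d$, insert all $N$ annuli. The result is a connected embedded MTS $\Sigma\subset U$ with $\chi(\Sigma)=2\chi(S)-2N$. By (3) and (E3), $\lambda(L)<0$. By (2), the set $\{W\le0\}$ lies in the retained parts of $S_\pm$. There Lemma \ref{copies}(ii) supplies $\phi>0$ with $L\phi=1$. Extend $\phi$ to a smooth positive function on $\Sigma$, and apply Lemma \ref{tube}.
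\end{proof}

\subsection{Main result}

We return to twisted LRS spacetimes. The twist enters through the following lemma.

\begin{lemma}\label{twist}
In a twisted LRS spacetime:
\begin{itemize}
\item[(i)] an orbit on which $A\le0$ contains no closed spacelike surface;
\item[(ii)] every subalgebra $\mathfrak h\subset\mathfrak g$ of codimension at most one spans the tangent space of the orbit at every point.
\end{itemize}
\end{lemma}
\begin{proof}
(i) The causal field $K$ spans the kernel of $d\vartheta$ in the orbit, and is nowhere tangent to a spacelike surface. So the exact form $d\vartheta$ would restrict to an area form on the surface, contrary to Stokes' theorem.

(ii) Suppose that this fails at a point. Since $\dim\mathfrak h\ge3$, $\mathfrak h$ then contains the isotropy algebra of that point and spans a $2$-plane there. This plane is invariant under the isotropy, so it is the sheet. The orbit of $\mathfrak h$ through the point is two-dimensional, and the same argument applies at each of its points. It is thus an integral surface of the sheet, contrary to \eqref{bracket}.
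\end{proof}

\begin{theorem}\label{main}
Let $M$ be a twisted LRS spacetime.
\begin{itemize}
\item[(a)] No spacelike surface, closed or not, has null normals $u^a\pm e^a$. Moreover, no orbit contains a tube of MOTS, minimal or not, whatever the shape of the leaves.
\item[(b)] If an open set $U\subset M$ contains one of the following, then it contains all four: a trapped surface, an MTS, an MTT, a timelike membrane.
\item[(c)] Let $P=S^3$. Then $M$ contains an MTT, for at least one of its two time orientations, if and only if $A>0$ somewhere and $A$, $R$ are not both constant. This is equivalent to $M$ having no everywhere causal Killing field.
\item[(d)] Let $P=\mathrm{Nil}$. Then $M$ contains an MTT, for at least one of its two time orientations, if and only if $d(AR^2)/dw\ne0$ at some point where $A>0$.
\end{itemize}
\end{theorem}

The leaves of the tubes $\chi=X(t)$ in \cite{Sherif} are assumed to have null normals $u^a\pm e^a$. The first sentence of (a), which is only Frobenius' theorem, thus contains the result of that paper and also excludes its minimal case. In (a) and (b) we use the known device of placing Killing fields in the kernel of a stability operator \cite{AG,AMS,BCM}.

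\begin{proof}
(a) A surface with these normals would be an integral surface of the sheet, which \eqref{bracket} forbids.

Now let $\Sigma$ be a leaf of a tube of MOTS contained in an orbit. By Lemma \ref{twist}(i) the orbit is spacelike. Scale $k$ and $l$ so that $k-l$ is tangent to it. By \eqref{var}, the variation of $\Theta_k$ along $\phi(k-l)$ is $(L-W)\phi$. The foliation supplies a nowhere vanishing element of the kernel of $L-W$, so by (E2) this kernel is one-dimensional. It also contains the normal component of every element of $\mathfrak g$. Hence the elements of $\mathfrak g$ tangent to $\Sigma$ form a subalgebra of codimension at most one. This contradicts Lemma \ref{twist}(ii).

(b) By Theorem \ref{general}, it suffices to deform an MTS $\Sigma$ slightly into a trapped surface. Since $\Theta_l<0$ is an open condition, we only need a variation with $\delta_Y\Theta_k<0$. If $\lambda(L)\ne0$, one of $Y=\pm\phi_0l$ works. If $\lambda(L)=0$ and $W\not\equiv0$, choose $\alpha$ with $\int\phi_0^*(1-W\alpha)=0$ and solve $L\beta=1-W\alpha$. Then $\delta_Y\Theta_k=-1$.

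We show that the remaining case, $\lambda(L)=0$ and $W\equiv0$, cannot occur. In that case \eqref{var} places $g(Z,k)$ in the one-dimensional kernel of $L$, for every $Z\in\mathfrak g$. Hence
\[
\mathfrak h=\{Z\in\mathfrak g:\ g(Z,k)=0\text{ on }\Sigma\}
\]
has codimension at most one. The product $g(Z,k)$ is conserved along the geodesics tangent to $k$. So $\mathfrak h$ consists of the elements of $\mathfrak g$ tangent to the null hypersurface which these geodesics generate near $\Sigma$, and it is a subalgebra. By Lemma \ref{twist}(ii), the tangent spaces of this null hypersurface are those of the orbits. Thus $\Sigma$ lies in a null orbit, contrary to Lemma \ref{twist}(i).

Two observations prepare for (c) and (d). First, every Killing field $Z$ satisfies $\int_Sg(\vec H,Z)=0$ on a closed surface $S$. An everywhere causal Killing field therefore excludes trapped surfaces \cite{MS}, and by (b) it excludes MTTs.

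Second, on a component of $\{A>0\}$ a $w$-dependent translation along $K$ removes the cross term in \eqref{metric}. This gives
\[
g=-dt^2+A\,\vartheta^2+R^2\,\pi^*\gamma,
\]
with $\partial_t$ future directed. Put $\mathcal A=R\sqrt A$. Consider a surface in a slice of constant $t$, with mean curvature $H$ in the slice. Let $\nu$ be the component of its unit normal along $K/\sqrt A$. Its null expansions are given by
\begin{equation}\label{slice}
\sqrt2\,\Theta_\pm=\pm H+(1-\nu^2)\frac{\dot{\mathcal A}}{\mathcal A}+2\nu^2\frac{\dot R}R ,
\end{equation}
where a dot denotes $d/dt$. If $\mathcal A$ is constant on a component of $\{A>0\}$, then that component is closed in $I$, and so equals $I$.

(c) If $A\le0$ everywhere, then $K$ is a causal Killing field. If $A>0$ and $R$ are both constant, then $\partial_t$ is one. It remains to find a trapped surface in every other case.

Suppose that $\dot{\mathcal A}\ne0$ on some slice, and choose the time orientation so that $\dot{\mathcal A}<0$ there. The preimage under $\pi$ of a great circle is a torus with $\nu=H=0$. It is trapped by \eqref{slice}.

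Otherwise $\mathcal A$ is constant on $I$ and $R$ is not, so we may take a slice with $\dot R<0$. Write $S^3\subset\mathbb C^2$, with $K$ proportional to $(iz_1,iz_2)$, and consider the sphere $\{\mathrm{Im}\,z_2=0\}$. The maps $(z_1,z_2)\mapsto(e^{i\varphi}\bar z_1,\bar z_2)$ are isometries of the slice which preserve this sphere and exchange its two sides. Each point of the sphere is fixed by one of them, so $H=0$. By \eqref{slice}, both expansions are negative except on the circle $z_2=0$, where $\nu=0$ and they vanish. Now vary the sphere along $\psi\,\partial_t$, with $\psi=-(\mathrm{Re}\,z_2)^2$. On the circle, $\psi$ and $d\psi$ vanish, so both expansions have variation $\Delta\psi/\sqrt2<0$ there. A small displacement therefore gives a trapped surface.

(d) Use coordinates in which $\gamma=dx_1^2+dx_2^2$ and $\vartheta=dx_3+\frac12(x_1dx_2-x_2dx_1)$. Each spacelike orbit has the divergence-free orthonormal frame
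\[
E_1=R^{-1}\left(\partial_1+\tfrac12x_2\partial_3\right),\qquad E_2=R^{-1}\left(\partial_2-\tfrac12x_1\partial_3\right),\qquad E_3=A^{-1/2}\partial_3 .
\]
Suppose that the condition in (d) holds, and choose a slice and a time orientation with $\dot{\mathcal A}<0$. Take a torus of revolution about the $x_3$-axis, disjoint from the axis and given as a regular level set $\{F=0\}$. The rotation field is tangent to it, and $\vartheta$ takes the non-zero value $\frac12(x_1^2+x_2^2)$ on this field. So the tangent plane is never the sheet, that is, $(E_1F,E_2F)\ne0$ on the torus.

Apply the Heisenberg dilation $(x_1,x_2,x_3)\mapsto(sx_1,sx_2,s^2x_3)$. Under it, $E_1$ and $E_2$ pull back to $s^{-1}E_1$ and $s^{-1}E_2$, and $E_3$ pulls back to $s^{-2}E_3$. The frame components $N_i$ of the unit normal of the dilated torus thus pull back to the normalization of $(E_1F,E_2F,s^{-1}E_3F)$. This is bounded in $C^1$ near the original torus as $s\to\infty$. Hence $\nu=N_3=O(s^{-1})$ and $H=\sum_iE_iN_i=O(s^{-1})$. By \eqref{slice}, the dilated torus is trapped for large $s$, and (b) gives an MTT.

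If the condition fails, then either $K$ is everywhere causal, or $A>0$ on $I$ and $\mathcal A$ is constant. Only the second case needs an argument. The function $\Phi=x_1-\int dt/R$ has a nowhere vanishing null gradient, and $\Box\Phi=\dot{\mathcal A}/(R\mathcal A)=0$. On a surface $S$,
\[
\Delta_S\Phi=\mathrm{tr}_S\nabla^2\Phi+g(\vec H,\nabla\Phi).
\]
At a critical point of $\Phi|_S$, the vector $\nabla\Phi$ is a null normal. Since $\nabla^2\Phi(\nabla\Phi,\cdot)=0$, we have $\mathrm{tr}_S\nabla^2\Phi=\Box\Phi=0$ there. If $S$ were trapped, $\vec H$ would be timelike, and $\Delta_S\Phi$ would have the same strict sign at the maximum and at the minimum of $\Phi|_S$. This is impossible, so by (b) there is no MTT.
\end{proof}

\section{Discussion}\label{disc}

Theorem \ref{main} shows that rotation and twist exclude tubes adapted to the symmetry, while the existence of general tubes is decided by the presence of trapped surfaces. If $\Omega^2\ge\xi^2$ throughout, as in the G\"odel solution, then $K$ is causal and there is no MTT of any shape. The Taub--NUT vacuum with mass $m_0$ and NUT parameter $\ell$ behaves differently. There $AR^2$ is a positive multiple of $\ell^2+2m_0w-w^2$, so this spacetime contains timelike membranes.

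Dynamical horizons also occur outside class II, at least when no energy condition is imposed. Take $g=-dt^2+\vartheta^2/\sin2t+\pi^*\gamma$ over the unit sphere, with $0<t<\pi/4$. By \eqref{slice}, the tori over the circles of polar angle $\theta$ have $\sqrt2\,\Theta_\pm=\pm\cot\theta-\cot2t$. The spacelike hypersurface $\theta=2t$ is therefore an MTT. Toroidal tubes of this type are known in isotropic spacetimes \cite{FHO,MRSS}.

Part (b) of Theorem \ref{main} fails without the twist. The horizon of the extreme Reissner--Nordstr\"om solution is an MTT, but a causal Killing field excludes trapped surfaces there. Theorem \ref{general}, by contrast, holds in every spacetime. For example, the points lying on timelike membranes are dense in the black hole region of the Schwarzschild solution. The conditions $\Theta_k=0$ and $\Theta_l<0$ on a tube with embedded leaves thus do not locate the boundary of a black hole, unless a condition on stability, topology or causal character is added.

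Some questions remain. The leaves constructed in Theorem \ref{general} are unstable and of large genus, and the tubes are obtained only for a short range of the parameter. We have not determined the least possible genus, or how far the tubes extend. For $P=\widetilde{SL}(2,\mathbb R)$, parts (a) and (b) hold, but we have not reduced the criterion to an explicit condition on $A$ and $R$.

\begin{thebibliography}{99}
\bibitem{AG} A. Ashtekar and G. J. Galloway, \textit{Some uniqueness results for dynamical horizons}, Adv. Theor. Math. Phys. \textbf{9}, 1 (2005).
\bibitem{AK} A. Ashtekar and B. Krishnan, \textit{Quasi-local black hole horizons: recent advances}, arXiv:2502.11825.
\bibitem{AM} L. Andersson and J. Metzger, \textit{The area of horizons and the trapped region}, Commun. Math. Phys. \textbf{290}, 941 (2009).
\bibitem{Eich} M. Eichmair, \textit{The Plateau problem for marginally outer trapped surfaces}, J. Differential Geom. \textbf{83}, 551 (2009).
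\bibitem{AMS} L. Andersson, M. Mars and W. Simon, \textit{Stability of marginally outer trapped surfaces and existence of marginally outer trapped tubes}, Adv. Theor. Math. Phys. \textbf{12}, 853 (2008).
\bibitem{FHO} J. L. Flores, S. Haesen and M. Ortega, \textit{New examples of marginally trapped surfaces and tubes in warped spacetimes}, arXiv:1003.4385.
\bibitem{MRSS} M. Mars, C. Rossdeutscher, W. Simon and R. Steinbauer, \textit{Marginally outer trapped tubes in de Sitter spacetime}, arXiv:2407.10602.
\bibitem{BHM} I. Booth, R. A. Hennigar and S. Mondal, \textit{MOTS in Schwarzschild: multiple self-intersections and extreme mass ratio mergers}, arXiv:2005.05350.
\bibitem{Siev} K. T. B. Sievers, L. Newhook, S. Muth, I. Booth, R. A. Hennigar and H. K. Kunduri, \textit{Marginally outer trapped tori in black hole spacetimes}, Phys. Rev. D \textbf{109}, 124023 (2024).
\bibitem{SL} A. M. Sherif and Y.-K. Lim, \textit{Interior marginally outer trapped surfaces in Hayward black holes}, arXiv:2606.04988.
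\bibitem{Sherif} A. M. Sherif, \textit{On the existence of marginally trapped tubes in spacetimes with local rotational symmetry}, arXiv:2105.02913.
\bibitem{SD1} A. M. Sherif and P. K. S. Dunsby, \textit{Horizon area bound and MOTS stability in locally rotationally symmetric solutions}, arXiv:2209.11358.
\bibitem{SD2} A. M. Sherif and P. K. S. Dunsby, \textit{A complete correspondence between the Newman-Penrose and 1+1+2 formalisms}, arXiv:2605.30255.
\bibitem{BP} A. Butscher and F. Pacard, \textit{Doubling constant mean curvature tori in $S^3$}, Ann. Sc. Norm. Super. Pisa Cl. Sci. \textbf{5}, 611 (2006).
\bibitem{KY} N. Kapouleas and S.-D. Yang, \textit{Minimal surfaces in the three-sphere by doubling the Clifford torus}, Amer. J. Math. \textbf{132}, 257 (2010).
\bibitem{CM} D. Cioranescu and F. Murat, \textit{A strange term coming from nowhere}, in \textit{Topics in the Mathematical Modelling of Composite Materials} (Birkh\"auser, 1997).
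\bibitem{AnG} H. Anciaux and Y. Godoy, \textit{Marginally trapped submanifolds in Lorentzian space forms and in the Lorentzian product of a space form by the real line}, arXiv:1209.5118.
\bibitem{Clark} C. Clarkson, \textit{Covariant approach for perturbations of rotationally symmetric spacetimes}, Phys. Rev. D \textbf{76}, 104034 (2007).
\bibitem{SE} J. M. Stewart and G. F. R. Ellis, \textit{Solutions of Einstein's equations for a fluid which exhibit local rotational symmetry}, J. Math. Phys. \textbf{9}, 1072 (1968).
\bibitem{VdB} N. Van den Bergh, \textit{Rotating and twisting locally rotationally symmetric imperfect fluids}, arXiv:1710.06179.
\bibitem{GT} D. Gilbarg and N. S. Trudinger, \textit{Elliptic Partial Differential Equations of Second Order} (Springer, 2001).
\bibitem{BCM} I. Booth, G. Cox and J. Margalef-Bentabol, \textit{Symmetry and instability of marginally outer trapped surfaces}, Class. Quantum Grav. \textbf{41}, 115003 (2024).
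\bibitem{MS} M. Mars and J. M. M. Senovilla, \textit{Trapped surfaces and symmetries}, Class. Quantum Grav. \textbf{20}, L293 (2003).
\end{thebibliography}

\end{document}
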